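\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{corol}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\XT}{X_{\rm \scriptscriptstyle T}}
\newcommand{\hx}{\hat x}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}

\title{On the optimality of the ball for the interior Calder\'{o}n operator and the related Steklov eigenproblem for Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
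{\bf Abstract:} We prove an isoperimetric inequality of Brock--Weinstock type for the electromagnetic Steklov problem of Lamberti and Stratis. For the vector Laplacian, the ball is the unique optimal shape for the first eigenvalue among all connected domains of class $C^{1,1}$ with given volume. This holds at every frequency from zero up to the first resonance of the ball, and it fails beyond that frequency. Below the resonance we also obtain a quantitative estimate. At zero frequency the result covers an interval of values of the penalty parameter, and it extends Brock's inequality to the Dirichlet-to-Neumann operator on $1$-forms in $\R^3$. The proof combines non-explicit trial fields with a Rellich identity that couples three fields at once.

\section{Introduction}

Let $\Omega\subset\R^3$ be a cavity with boundary $\Gamma$ and outer unit normal $\nu$, filled with a homogeneous isotropic material. An electromagnetic field oscillating with angular frequency $\omega$ satisfies
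\[
\cu E={\rm i}\,\omega\mu H,\qquad \cu H=-{\rm i}\,\omega\varepsilon E\qquad {\rm in}\ \Omega .
\]
Each of the two fields then solves $\cu\cu u=\alpha u$, where $\alpha=\omega^2\varepsilon\mu$. The response of the cavity is described by the interior Calder\'on operator, which relates the tangential traces of $E$ and $H$ on $\Gamma$.

Lamberti and Stratis \cite{LS} added a penalty term with a parameter $\theta>0$ and introduced the Steklov problem
\begin{equation}\label{stek}
\left\{
\begin{array}{ll}
\cu\cu u-\alpha u-\theta\,\gr\di u=0,&\ \ {\rm in}\ \Omega,\\
\nu\cdot u=0,\quad \nu\times\cu u=\lambda u,&\ \ {\rm on}\ \Gamma .
\end{array}
\right.
\end{equation}
Its eigenvalues form a sequence $\lambda_1\ge\lambda_2\ge\dots\to-\infty$, and its eigenfunctions give a series expansion of the associated Calder\'on operator $\mathcal C$. We write
\[
s_1(\Omega):=-\lambda_1 ,
\]
so that the sign agrees with the one used for the scalar Steklov problem. When $s_1(\Omega)>0$, the norm of $\mathcal C$ equals $1/s_1(\Omega)$. For $\theta=1$ the differential operator in \eqref{stek} is $-\Delta-\alpha$. For $\theta=1$ and $\alpha=0$, problem \eqref{stek} is the eigenvalue problem for the Dirichlet-to-Neumann operator on $1$-forms of Raulot and Savo \cite{RS1}.

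\vspace{0.3cm}

The basic geometric fact about the scalar Steklov problem is that the ball maximizes the first positive eigenvalue. This is due to Weinstock \cite{Weinstock} for simply connected plane domains of given perimeter, and to Brock \cite{Brock} for domains of given volume in any dimension. A quantitative version is in \cite{BDR}. Freitas and Laugesen \cite{FL} connected Brock's theorem, through a family of Robin problems, with the Szeg\H{o}--Weinberger inequality for the Neumann Laplacian \cite{Weinberger}.

For Maxwell's equations the known results on optimal shapes are mostly negative. Krej\v{c}i\v{r}\'{\i}k, Lamberti and Zaccaron \cite{KLZ} showed that, under a volume or a perimeter constraint, the first eigenvalue of a perfectly conducting cavity has infimum zero and supremum infinity. See \cite{HMPS} for convex cavities. The Steklov problem without penalty was introduced in \cite{CLM}, and its eigenvalues accumulate at zero \cite{CLM,Halla}. The spectrum of \eqref{stek} on the ball was computed in \cite{FLS}, and in \cite{RS2} for $\theta=1$, $\alpha=0$. In the latter case there are upper bounds in terms of the isoperimetric ratio, notably $s_1(\Omega)\le\frac23|\Gamma|/|\Omega|$, see \cite{RS1,RS2}. Other estimates for Steklov eigenvalues of differential forms can be found in \cite{Karpukhin,Kwong}. To our knowledge, no analogue of Brock's theorem was available for \eqref{stek}, for any values of $\alpha$ and $\theta$.

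\vspace{0.3cm}

The purpose of this paper is to prove such a theorem. Let $\Omega$ be bounded, connected and of class $C^{1,1}$, and let $\B_R$ be the ball with the same volume. Let $\alpha_*\approx4.333$ be the first positive Neumann eigenvalue of the unit ball. We obtain the following results.
\begin{itemize}
\item[(1)] If $\theta=1$ and $0\le\alpha R^2\le\alpha_*$, then
\[
s_1(\Omega)\le s_1(\B_R),
\]
with equality only for balls (Theorems~\ref{main} and~\ref{endpoint}).
\item[(2)] If $\alpha=0$ and $1\le\theta\le4/3$, then
\[
s_1(\Omega)\le s_1(\B_R)=\frac{5\theta}{(2+\theta)R},
\]
with equality only for balls (Theorem~\ref{main}). Equivalently, the ball minimizes the norm of the Calder\'on operator (Corollary~\ref{calderon}).
\item[(3)] Except at the endpoint $\alpha R^2=\alpha_*$, the deficit in these inequalities controls the square of the Fraenkel asymmetry of $\Omega$ (Theorem~\ref{main}).
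\item[(4)] The upper limit for the frequency in (1) is sharp, and the ball is not optimal in (2) if $\theta$ is large (Theorems~\ref{highalpha} and~\ref{hightheta}).
\end{itemize}
No convexity, symmetry or further topological assumption is made on $\Omega$. For $\theta=1$ and $\alpha=0$ we get $s_1(\Omega)\le5/(3R)$. This improves the bound quoted above for every domain, since $\frac23|\Gamma|/|\Omega|\ge2/R$. We do not settle the cases $\alpha<0$ or $\theta<1$, nor the case where both $\alpha>0$ and $\theta>1$, and we do not find the largest admissible value of $\theta$.

The proofs of Weinberger and Brock use the eigenfunctions of the ball as trial functions on $\Omega$. This cannot be done here, because those fields are not tangent to $\Gamma$. We use instead weighted gradients of the solutions to three Neumann problems in $\Omega$. These fields are not explicit. We bound their boundary norm from below by an identity of Rellich type \cite{Rellich}, in which the usual multiplier is replaced by a symmetric matrix of vector fields. The resulting integrand is a convex quadratic polynomial in the nine components of the trial fields, and its minimum depends only on $|x|$. The choice of the origin and the final rearrangement are taken from Weinberger \cite{Weinberger}. The passage to a quantitative estimate follows \cite{BDR}.

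\vspace{0.3cm}

Section~\ref{prelim} collects notation and known facts. Section~\ref{ball} deals with the ball. Section~\ref{interior} contains the main estimate, and Section~\ref{iso} the isoperimetric inequalities. The counterexamples are given in the appendix, Section~\ref{app}.

\section{Preliminaries and notation}\label{prelim}

Throughout, $\Omega$ is a bounded, connected open set in $\R^3$ of class $C^{1,1}$. All functions are real-valued, and $\theta\ge1$. We use the following notation.
\begin{itemize}
\item $r=|x|$ and $\hx=x/r$, while $e_1,e_2,e_3$ is the canonical basis and $\B=\B_1$.
\item $\XT(\Omega)=\{u\in(H^1(\Omega))^3:\ \nu\cdot u=0\ {\rm on}\ \Gamma\}$.
\item $TL^2(\Gamma)$ is the space of square-summable tangential fields on $\Gamma$.
\item $\Q(u)=\int_\Omega\left(|\cu u|^2+\theta|\di u|^2-\alpha|u|^2\right)dx$.
\item $\mathcal A(\Omega)=\min_{x_0}|\Omega\triangle(x_0+\B_R)|/|\Omega|$, where $|\B_R|=|\Omega|$, is the Fraenkel asymmetry.
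\end{itemize}
For $u\in\XT(\Omega)$ we have the identity
\begin{equation}\label{gaffney}
\int_\Omega\left(|\cu u|^2+|\di u|^2\right)dx=\int_\Omega|\nabla u|^2dx+\int_\Gamma{\rm II}(u,u)\,d\sigma ,
\end{equation}
see \cite[Lemma~2.11]{ABDG}. Here ${\rm II}$ is the second fundamental form of $\Gamma$. It is non-negative if $\Omega$ is convex, and ${\rm II}(u,u)=|u|^2$ on the unit sphere.

The theory of \cite[Sections~3 and~4]{LS} applies whenever $\Q$ is positive definite on $(H^1_0(\Omega))^3$. By \eqref{gaffney} and the Faber--Krahn inequality, this is the case if $\alpha R^2<\pi^2$. We shall use the following part of it.

\begin{thm}[Lamberti and Stratis]\label{known}
Let $\alpha R^2<\pi^2$. The traces of the eigenfunctions of \eqref{stek} provide an orthonormal basis $u_n^{\scriptscriptstyle\Gamma}$ of $TL^2(\Gamma)$, and $s_1(\Omega)$ is the largest real number such that
\begin{equation}\label{rayleigh}
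\Q(u)\ge s_1(\Omega)\int_\Gamma|u|^2d\sigma\qquad\text{for all }u\in\XT(\Omega).
\end{equation}
If zero is not an eigenvalue, the interior Calder\'on operator is given by $\mathcal C\left(\sum c_nu_n^{\scriptscriptstyle\Gamma}\right)=\nu\times\sum c_n\lambda_n^{-1}u_n^{\scriptscriptstyle\Gamma}$.
\end{thm}

The quantity $R\,s_1(\Omega)$ is invariant under dilations that keep $\alpha R^2$ fixed. We may therefore assume that $R=1$.

\begin{lem}\label{rellich}
Let $u_1,u_2,u_3\in\XT(\Omega)$, and let $Z_{ij}=Z_{ji}$ be Lipschitz vector fields on $\overline\Omega$. Then
\[
\sum_{i,j}\int_\Gamma(Z_{ij}\cdot\nu)\,u_i\cdot u_j\,d\sigma=\int_\Omega\mathcal R\,dx ,
\]
where
\begin{align*}
\mathcal R={}&\sum_{i,j}\Big[(u_i\cdot u_j)\di Z_{ij}-2u_j\cdot(u_i\cdot\nabla)Z_{ij}\Big]\\
&+2\sum_{i,j}\Big[u_j\cdot(\cu u_i\times Z_{ij})-(u_j\cdot Z_{ij})\di u_i\Big].
\end{align*}
\end{lem}

{\bf Proof.} The field $\sum_{i,j}[(u_i\cdot u_j)Z_{ij}-2(u_j\cdot Z_{ij})u_i]$ belongs to $W^{1,1}$. Its divergence equals $\mathcal R$, by the symmetry of $Z_{ij}$ and the formula $(\cu u\times Z)^d=\sum_cZ^c(\partial_cu^d-\partial_du^c)$. Apply the Divergence Theorem and use $\nu\cdot u_i=0$. \hfill$\Box$

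\section{The eigenvalue problem on the ball}\label{ball}

In Sections~\ref{ball} and~\ref{interior} we assume that one of the following holds:
\[
{\rm (I)}\quad\alpha=0,\ \ 1\le\theta\le4/3;\qquad\qquad{\rm (II)}\quad\theta=1,\ \ 0<\alpha<\alpha_* .
\]
We look for eigenfunctions on $\B$ of the form
\begin{equation}\label{U}
U_i=a(r)\,\hx_i\hx+b(r)\,(e_i-\hx_i\hx),\qquad i=1,2,3 .
\end{equation}
Then $\di U_i=-f(r)\hx_i$ and $\cu U_i=g(r)\,\hx\times e_i$, where
\begin{equation}\label{ode1}
a'=-f+\frac{2(b-a)}r,\qquad b'=g-\frac{b-a}r .
\end{equation}
The differential equation in \eqref{stek} becomes
\begin{equation}\label{ode2}
\theta f'=\alpha a+\frac{2g}r,\qquad g'=\frac{\theta f-g}r-\alpha b .
\end{equation}
The boundary conditions hold with $\lambda=-s$ if $a(1)=0$, $b(1)=1$ and $g(1)=s$.

In both cases there is a solution of the form
\begin{equation}\label{profiles}
a=\frac Jr\,\frac{1-w}{1+\beta},\qquad b=\frac Jr\,\frac{1+\beta w}{1+\beta},\qquad g=sJ,\qquad\theta f=SJ ,
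\end{equation}
with constants $\beta,s,S>0$ and functions $J,w$ such that $J(1)=w(1)=1$.

In case (I) we take $J=r$, $w=r^2$ and
\[
\beta=\frac{2\theta-1}{3-\theta}\in\Big[\frac12,1\Big],\qquad s=\frac{1+3\beta}{1+\beta}=\frac{5\theta}{2+\theta},\qquad S=2s .
\]
Then $\theta=(1+3\beta)/(2+\beta)$, and \eqref{ode1}, \eqref{ode2} are checked directly.

In case (II) we take $J(r)=j_1(\sqrt\alpha\,r)/j_1(\sqrt\alpha)$, where $j_1$ is the spherical Bessel function. Since $\sqrt{\alpha_*}$ is the first positive zero of $j_1'$, we have $J'>0$ on $[0,1]$. Let $x_n$ be the positive zeros of $j_1$. The product formula for $j_1$ gives
\begin{equation}\label{zeta}
\zeta(r):=1-\frac{rJ'}{J}=\sum_{n\ge1}\frac{2\alpha r^2}{x_n^2-\alpha r^2},\qquad\sum_{n\ge1}\frac2{x_n^2}=\frac15 .
\end{equation}
We set
\[
\beta=\frac{J'(1)}2\in\Big(0,\frac12\Big),\qquad w=\frac{\zeta}{1-2\beta},\qquad S=\frac{\alpha}{(1-2\beta)(1+\beta)},\qquad s=\beta S .
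\]
The functions $J\hx_i$ solve the Helmholtz equation. Hence the smooth fields $U_i=\alpha^{-1}[S\gr(J\hx_i)+s\cu(J\hx\times e_i)]$ have $f=SJ$ and $g=sJ$, and they solve the equation in \eqref{stek}. Their profiles are $\alpha a=SJ'-2sJ/r$ and $\alpha b=(S-s)J/r-sJ'$, in agreement with \eqref{profiles}.

In both cases $w$ is an increasing convex function of $r^2$ with $w(0)=0$. We define
\[
\eta=\frac ab=\frac{1-w}{1+\beta w},\qquad k=\frac gb,\qquad Y=s\left(\frac{1+\beta}{w'(1)}-\beta\right),\qquad z=k+Yr^2\eta .
\]
The function $\eta$ decreases from $1$ to $0$ on $[0,1]$. Since $J=r(b+\beta a)$, we have
\begin{equation}\label{kf}
k=sr(1+\beta\eta),\qquad\theta f=Srb(1+\beta\eta).
\end{equation}

\begin{lem}\label{bounds}
The following statements hold.
\begin{itemize}
\item[(i)] $S\ge10/3$, $\ S/\theta\ge3$ and $s\le\min\{2,\ S/2,\ 5\beta/(1+\beta)\}$.
\item[(ii)] $0\le Y\le s(1-\beta)/2$ and $Y<0.43$.
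\item[(iii)] On $[0,1]$ we have $\eta\le\frac32(1-r^2)$ and $k\le z\le s$. Moreover, $k(1)=z(1)=s$ and $z'(1)=0$.
\end{itemize}
\end{lem}

{\bf Proof.} By convexity,
\begin{equation}\label{convex}
w'(1)\ge2,\qquad1-w\le\tfrac12w'(1)(1-r^2)\le w'(1)(1-r).
\end{equation}
The first equation in \eqref{ode1} at $r=1$ gives
\[
S/\theta=2+w'(1)/(1+\beta)\ge3 .
\]
In case (I), $w'(1)=2$ and (i) follows from the explicit formulas. In case (II), the last display and $\beta<1/2$ give $S\ge10/3$. By \eqref{zeta} we also have $1-2\beta=\zeta(1)\ge\alpha/5$, that is, $S\le5/(1+\beta)$. This proves (i) and shows that $w'(1)\le3-2\beta$ in case (II).

In both cases, then, $2\le w'(1)\le3$ and $\beta w'(1)\le1+\beta$. This gives the first part of (ii) and the bound for $\eta\le1-w$. Moreover,
\[
Y\le\frac{5\beta(1-\beta)}{2(1+\beta)}\le\frac52\,(3-2\sqrt2)<0.43 .
\]
Finally, the definition of $Y$ means that $(s\beta+Y)w'(1)=s(1+\beta)$. Hence $z'(1)=s+(s\beta+Y)\eta'(1)=0$, and by \eqref{convex}
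\[
(1+\beta w)(s-z)=s(1+\beta)(1-r)-(s\beta+Yr^2)(1-w)\ge0 .
\]
\hfill$\Box$

\begin{thm}\label{firstball}
We have $s_1(\B)=s$.
\end{thm}

{\bf Proof.} We know that $-s$ is an eigenvalue, and that the traces of the $U_i$ are the tangential parts of the $e_i$. Let $u$ be an eigenfunction with a different eigenvalue $\lambda$. By orthogonality, each Cartesian component $v$ of $u$ has mean zero on the unit sphere.

Expand $v$ in spherical harmonics. The radial term vanishes on the sphere, so it contributes a non-negative amount to $\int_\B(|\nabla v|^2-\alpha v^2)dx$, because $\alpha<\pi^2$. For the other terms the radial quadratic form increases with the degree. In degree one, its minimum for boundary value $1$ is attained at $J$ and equals $J'(1)$. Thus
\[
\int_\B(|\nabla v|^2-\alpha v^2)\,dx\ge J'(1)\int_{\partial\B}v^2d\sigma .
\]
By \eqref{gaffney} and $\theta\ge1$, we get $-\lambda\ge1+J'(1)$. In case (I) this number is $2\ge s$. In case (II) it is $1+2\beta\ge5\beta/(1+\beta)\ge s$. \hfill$\Box$

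\section{Interior estimates}\label{interior}

We now fix five radial functions $k,z,y,h,\psi$ on $[0,\infty)$. For $r\le1$, the functions $k$ and $z$ are those of Section~\ref{ball}, and
\begin{equation}\label{inside}
y=Yr^2,\qquad h=f-ka,\qquad\psi=\theta f-(z-y)a-2yb .
\end{equation}
We put $h_1=h(1)=S/\theta$ and $\psi_1=\psi(1)=S-2Y$. For $r\ge1$ we set
\begin{equation}\label{outside}
k=z=s,\qquad y=Y,\qquad h=h_1v,\qquad\psi=\psi_1v .
\end{equation}
Here $v$ is a smooth increasing function with $v(1)=1$, which will be chosen in Section~\ref{outsec}. All five functions are locally Lipschitz and vanish at $r=0$. By \eqref{kf} and Lemma~\ref{bounds}(i), $h>0$ for $r>0$.

\begin{defn}
A triple $u=(u_1,u_2,u_3)$ of fields in $\XT(\Omega)$ is admissible if
\begin{equation}\label{adm}
\cu u_i=k\,\hx\times u_i,\qquad\di u_i=-k\,\hx\cdot u_i-h\,\hx_i\qquad{\rm in}\ \Omega,\quad i=1,2,3 .
\end{equation}
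\end{defn}

We write $|u|^2=\sum_i|u_i|^2$ and $\Q(u)=\sum_i\Q(u_i)$. The triple $U=(U_1,U_2,U_3)$ is admissible on $\B$. The goal of this section is the following result, in which $c$ and $C$ depend only on $\alpha$ and $\theta$.

\begin{thm}\label{key}
There exist an extension of $U$ to $\R^3$, a continuous function $W$ on $[0,\infty)$ and constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $\Omega$ and every admissible triple $u$,
\[
s\int_\Gamma|u|^2d\sigma-\Q(u)\ge\int_\Omega\left(W(|x|)+c\,|u-U|^2\right)dx .
\]
\item[(ii)] $\int_\B W(|x|)\,dx=0$.
\item[(iii)] $\dfrac{W(r)-W(1)}{r-1}\ge c$ for $r\ne1$, and $|U|^2+h^2\le C(W+C)$ in $\R^3$.
\end{itemize}
\end{thm}

\subsection{Reduction to a quadratic polynomial}

We apply Lemma~\ref{rellich} with the locally Lipschitz fields
\[
Z_{ij}=z\,\delta_{ij}\,\hx+y\left(\hx_ie_j+\hx_je_i-3\hx_i\hx_j\hx\right).
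\]
Everything below is invariant under a simultaneous rotation of $x$, of the indices $i,j$, and of the vector components. It therefore suffices to compute at $x=re_3$. There the only non-zero components of $Z$ are
\begin{equation}\label{Zcomp}
Z_{33}^3=z-y,\qquad Z_{lm}^3=z\,\delta_{lm},\qquad Z_{3l}^m=Z_{l3}^m=y\,\delta_{lm},\qquad l,m\in\{1,2\}.
\end{equation}

\begin{lem}\label{bdry}
At every point, and for every unit vector $\nu$, the eigenvalues of the symmetric matrix $(Z_{ij}\cdot\nu)$ are at most $s$.
\end{lem}

{\bf Proof.} By Lemma~\ref{bounds} we have $0\le2y\le z\le s$. We may assume that $\nu=(\sin\phi,0,\cos\phi)$. One eigenvalue is $z\cos\phi$. For the other two it suffices to check that
\[
(s-z\cos\phi)\big(s-(z-y)\cos\phi\big)\ge y^2\sin^2\phi ,
\]
since both factors on the left are non-negative. If $\cos\phi\le0$, both factors are at least $s$. If $\cos\phi>0$, the left-hand side is at least $s(1-\cos\phi)\,y$, and $s\ge y(1+\cos\phi)$. \hfill$\Box$\\

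For an admissible triple we define
\[
\J=\mathcal R-2\sum_i\di(\psi\,\hx_i\,u_i)-\sum_i\left(|\cu u_i|^2+\theta|\di u_i|^2-\alpha|u_i|^2\right).
\]
The second term integrates to zero, because the $u_i$ are tangent to $\Gamma$. Lemmas~\ref{rellich} and~\ref{bdry} then give
\begin{equation}\label{intJ}
\int_\Omega\J\,dx=\sum_{i,j}\int_\Gamma(Z_{ij}\cdot\nu)\,u_i\cdot u_j\,d\sigma-\Q(u)\le s\int_\Gamma|u|^2d\sigma-\Q(u).
\end{equation}
By \eqref{adm}, $\J$ contains no derivatives of $u$. At $x=re_3$ we split the nine components $u_i^d$ as
\[
\xi=u_3^3,\qquad p=(u_3^1,u_3^2),\qquad q=(u_1^3,u_2^3),\qquad T=(u_l^m)_{l,m=1,2},\qquad\tau=\tfrac12\tr T .
\]
The triple $U$ corresponds to $\xi=a$, $p=q=0$ and $T=bI$.

\begin{lem}\label{poly}
We have
\begin{equation}\label{J}
\begin{split}
\J\ge{}&N_\xi\xi^2+2N_\tau\tau^2+N_p|p|^2+N_q|q|^2+N_T|T-\tau I|^2-2\gamma\,(2\xi\tau+p\cdot q)\\
&+2L_\xi\xi-4L_\tau\tau+2\psi h-\theta h^2 ,
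\end{split}
\end{equation}
with equality if $T$ is symmetric. Here $\gamma=y'-2y/r$ and
\begin{align*}
N_T&=z'+2kz-k^2+\alpha,&N_\tau&=N_T-4y/r,\\
N_p&=N_T-y'-2ky,&N_q&=-z'+2(z+y)/r+2kz-\theta k^2+\alpha,\\
L_\tau&=\psi/r-yh,&N_\xi&=-z'+y'+2(z-3y)/r+2k(z-y)-\theta k^2+\alpha,\\
L_\xi&=h(z-y-\theta k)-\psi'+k\psi .
\end{align*}
\end{lem}

{\bf Proof.} At $x=re_3$, the derivatives $\partial_3Z$ are obtained by differentiating \eqref{Zcomp} with respect to $r$. For $d,l,m,n\in\{1,2\}$, the non-zero tangential derivatives are
\begin{gather*}
r\,\partial_dZ_{33}^n=(z-3y)\delta_{dn},\qquad r\,\partial_dZ_{l3}^3=r\,\partial_dZ_{3l}^3=-2y\,\delta_{dl},\\
r\,\partial_dZ_{lm}^n=z\,\delta_{lm}\delta_{dn}+y\,(\delta_{dl}\delta_{mn}+\delta_{dm}\delta_{ln}).
\end{gather*}
Hence the first sum in $\mathcal R$ equals
\begin{align*}
&\Big(-z'+y'+\frac{2(z-3y)}r\Big)\xi^2+(z'-y')|p|^2+\Big(-z'+\frac{2(z+y)}r\Big)|q|^2\\
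&\quad+z'|T|^2-\frac{8y}r\tau^2+\frac{2y}r\big(|T|^2-\tr(T^2)\big)-2\gamma\,(2\xi\tau+p\cdot q).
\end{align*}
The term containing $|T|^2-\tr(T^2)$ is non-negative, and it vanishes for symmetric $T$. By \eqref{adm}, the terms of $\J$ that contain $\cu u_i$ add up to
\[
2k\big[(z-y)|p|^2+z|T|^2-y(2\xi\tau+p\cdot q)\big]-k^2(|p|^2+|T|^2).
\]
The terms that contain $\di u_i$, apart from those with $\psi$, add up to
\[
2(k\xi+h)\big((z-y)\xi+2y\tau\big)+2k\,q\cdot(zq+yp)-\theta(k\xi+h)^2-\theta k^2|q|^2 .
\]
The terms with $\psi$ give $-2\psi'\xi-4\psi\tau/r+2\psi(k\xi+h)$. Summing, adding $\alpha|u|^2$ and using $|T|^2=|T-\tau I|^2+2\tau^2$, we get \eqref{J}. \hfill$\Box$

\subsection{Estimates inside the unit ball}

For $r<1$ we have $\gamma=0$, so the quadratic part of \eqref{J} is diagonal.

\begin{lem}\label{critical}
For $0<r<1$ we have $L_\tau=N_\tau b$ and $L_\xi=-N_\xi a$.
\end{lem}

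{\bf Proof.} Differentiate the identity $zb=g+ya$, and use \eqref{ode1}, \eqref{ode2} and $y'=2y/r$. This gives
\[
(z'+\alpha)\,b=\frac{\theta f-(z-y)a+2yb}r-yf-kzb .
\]
Adding $(2kz-k^2-4y/r)b$, we get $N_\tau b=\psi/r-yf+k(zb-g)=\psi/r-yh$. In the same way, differentiating $\psi$ in \eqref{inside} gives
\[
\psi'=\Big(\alpha-z'+y'+\frac{2(z-3y)}r\Big)a+(z-y)f-2kyb .
\]
Substituting this and \eqref{inside} in the definition of $L_\xi$ gives the second identity. \hfill$\Box$

\begin{lem}\label{posin}
The coefficients $N_\xi,N_\tau,N_p,N_q,N_T$ extend to continuous, strictly positive functions on $[0,1]$.
\end{lem}

{\bf Proof.} Continuity is clear. Put $\chi=(1+\beta\eta)(S-s\eta)$. By \eqref{kf}, \eqref{inside} and $\theta\ge1$,
\begin{equation}\label{chi}
\frac\psi{rb}=\chi-Yr(2-\eta+\eta^2),\qquad\frac h{rb}\le\chi ,
\end{equation}
with equality in the second relation if $\theta=1$. The function $\chi$ is concave in $\eta$. It equals $S$ at $\eta=0$, and at $\eta=1$ it equals $(1+\beta)S/2$ in case (I) and $(1-\beta^2)S$ in case (II). Thus $\chi\ge3S/4\ge5/2$. By Lemma~\ref{critical},
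\[
N_T\ge N_\tau\ge\chi\,(1-Yr^3)-2Yr\ge2.5\cdot0.57-0.86>0 .
\]

Next, $N_p=N_\tau+2Yr-2sYr^3(1+\beta\eta)$. Since $s\le S/2$, we obtain
\[
N_p\ge\tfrac12S(1+\beta\eta)\big[2-\eta-(4-\eta)Yr^3\big].
\]
If $\eta\le2/5$, the bracket is at least $0.28-0.57\eta>0$. If $\eta>2/5$, then $r^2<11/15$ by Lemma~\ref{bounds}(iii). Hence $Yr^3<1/3$, and the bracket is again positive.

Finally, $\eta'\le0$ implies $2z/r-z'\ge s$. We also have $z\ge k$ and $2y\le(1-\beta)k$. Therefore
\[
N_q\ge N_\xi\ge s+\alpha-4Yr+(1+\beta-\theta)k^2 .
\]
In both cases $4Y\le s+s(1-2\beta)\le s+\alpha$ and $\theta<1+\beta$. So the right-hand side is positive on $[0,1]$. \hfill$\Box$\\

By these two lemmas, for $r\le1$ the right-hand side of \eqref{J} attains its minimum at $u=U$. The minimum value is
\begin{equation}\label{W}
W=2\psi h-\theta h^2-N_\xi a^2-2N_\tau b^2 .
\end{equation}

\begin{lem}\label{Win}
We have $W(1)=\psi_1(h_1-2)>0$. Moreover, there is $c>0$ such that $W(r)\le W(1)-c(1-r)$ on $[0,1]$.
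\end{lem}

{\bf Proof.} Dropping the term $-N_\xi a^2$ and using Lemma~\ref{critical}, we get
\begin{equation}\label{Wbar}
W\le\psi\Big(h-\frac{2b}r\Big)+ha\big[(\theta-1)k+y(1-\eta)\big],
\end{equation}
with equality at $r=1$. This gives the value of $W(1)$. Note that $\psi\ge0$, because $\psi/r=N_\tau b+yh$.

In case (I) we have $Y=s(1-\beta)/2\le s/4$ and $W(1)=2s$. The function $2sr-2Yr^2b$ is increasing, since $(r^2b)'\le3$. It dominates $\psi$, so $\psi\le s(1+\beta)$. Moreover,
\[
h-\frac{2b}r\le f-\frac{2b}r=\frac{2}{1+\beta}\Big(2r-\frac1r\Big)\le\frac{2r^2}{1+\beta}.
\]
So the first term in \eqref{Wbar} is at most $2sr^2$. For the second term we use $h\le\frac{10}3r$, $a\le\frac43(1-r)$ and
\[
(\theta-1)k+y\le s\Big(\frac{2\beta-1}{2+\beta}+\frac{1-\beta}2\Big)\le\frac{2s}5 .
\]
That term is therefore at most $2sr(1-r)$, and $W(r)\le2sr=rW(1)$.

In case (II) we have $\chi=S(1-\beta^2\eta^2)\le S$. By \eqref{chi}, the right-hand side of \eqref{Wbar} equals $(rb)^2V$, where
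\[
V=\big(\chi-Yr(2-\eta+\eta^2)\big)\Big(\chi-\frac2{r^2}\Big)+Yr\chi\,\eta(1-\eta).
\]
We claim that $V\le W(1)=(S-2Y)(S-2)$. If $\chi<2/r^2$, then $V\le YS/4<W(1)$. Otherwise put $\delta=r^{-2}-1$. Then $2(1-r)\le\delta$ and $\eta\le\frac32\delta$, so
\[
V\le\big(S-2Y+\tfrac52Y\delta\big)(S-2-2\delta)+\tfrac32YS\delta\le W(1)+\delta\big[(4Y-2)S-Y\big].
\]
The last bracket is negative, which proves the claim. Thus $W\le(rb)^2W(1)$. By \eqref{ode1}, $(rb)'=a+rg$ is strictly positive on $[0,1]$, and $b(1)=1$. The conclusion follows. \hfill$\Box$

\subsection{Estimates outside the unit ball}\label{outsec}

For $r>1$ put $t=1/r$ and $K=s^2+\alpha$. By \eqref{outside} we have $\gamma=-2Yt$ and
\begin{gather*}
N_T=K,\qquad N_\tau=K-4Yt,\qquad N_p=K-2sY,\\
N_q=2(s+Y)t+(2-\theta)s^2+\alpha,\qquad N_\xi=2(s-3Y)t+(2-\theta)s^2-2sY+\alpha .
\end{gather*}
Since $z'(1)=0$, the coefficient $N_\tau$ is continuous at $r=1$. By Lemmas~\ref{critical} and~\ref{bounds}, its value there satisfies
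\begin{equation}\label{N1}
N_1:=K-4Y=\psi_1-Yh_1\ge S(1-Y)-2Y>1 .
\end{equation}

\begin{lem}\label{posout}
The quadratic part of \eqref{J} is positive definite, uniformly for $r>1$.
\end{lem}

{\bf Proof.} It suffices to prove strict positivity for each $t\in[0,1]$. By \eqref{N1} and $s\le2$, the coefficients $N_T$, $N_\tau$, $N_p$ are at least $N_1>1$. Also $N_q>6Yt\ge\gamma^2$, which settles the block $(p,q)$.

The block $(\xi,\tau)$ is positive if $N_\xi N_\tau>2\gamma^2$. So it is enough to show that $N_\xi>0$ and $N_\xi\ge8Y^2t^2$. By Lemma~\ref{bounds}(ii),
\[
N_\xi\ge s(3\beta-1)t+(1+\beta-\theta)s^2+\alpha,\qquad8Y^2t^2\le2s^2(1-\beta)^2t .
\]
In case (I) we conclude because $3\beta>1$ and
\[
1+\beta-\theta=\frac{1+\beta^2}{2+\beta}\ge\frac12\ge2(1-\beta)^2 .
\]
In case (II), the difference of the two bounds is affine in $t$ and positive at $t=0$. At $t=1$, using $\alpha=s(1-2\beta)(1+\beta)/\beta$, it equals
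\[
s\Big[\beta+(1-2\beta)\Big(\frac1\beta-s(2-\beta)\Big)\Big].
\]
Here $s(2-\beta)\le5\beta(2-\beta)/(1+\beta)\le5/2$. The bracket is thus at least $6\beta+1/\beta-9/2\ge2\sqrt6-9/2>0$. \hfill$\Box$\\

We now choose $v$ as the solution of the linear equation
\begin{equation}\label{v}
\psi_1\frac{v'}v=(s-Y)h_1-2sY+\frac{4Yt\,(\psi_1t-Yh_1)}{N_\tau},\qquad v(1)=1 .
\end{equation}
For $r>1$ we define $U$ by \eqref{U}, with
\[
a=0,\qquad b=v\,\frac{\psi_1t-Yh_1}{N_\tau}.
\]
Then $L_\tau=N_\tau b$. Since $\theta h_1=\psi_1+2Y$, equation \eqref{v} says that $L_\xi=-4Ytb=2\gamma b$. These two relations mean that $u=U$ is a critical point of the right-hand side of \eqref{J}. By Lemma~\ref{posout} it is the minimum point, and the minimum value $W$ is again given by \eqref{W}. In particular, $W$ is continuous at $r=1$.

\begin{lem}\label{Wout}
There is $c>0$ such that, for $r\ge1$, we have $v'\ge cv$, $|b|\le v$ and $W\ge v^2\,W(1)$.
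\end{lem}

{\bf Proof.} Since $S^2(1-2Y)>1>4Y^2$, inequality \eqref{N1} gives
\begin{equation}\label{NK}
N_1K=N_1(N_1+4Y)\ge S^2(1-Y)^2-4Y^2\ge S^2Y^2\ge Y^2h_1^2 .
\end{equation}
We deduce that
\[
(\psi_1t-Yh_1)^2\le N_1N_\tau\qquad\text{for }0\le t\le1 .
\]
Indeed, the left-hand side is convex in $t$ and the right-hand side is affine. They agree at $t=1$, and at $t=0$ the inequality is \eqref{NK}. Consequently $|b|\le v$ and
\[
W\ge v^2\left(2\psi_1h_1-\theta h_1^2-2N_1\right)=v^2\,W(1).
\]

Next, $t(\psi_1t-Yh_1)\ge-Y^2h_1^2/(4\psi_1)$ and $N_\tau\ge N_1$. By \eqref{NK}, the last term in \eqref{v} is at least $-YK/\psi_1$. Moreover $K=\psi_1+Y(4-h_1)\le\psi_1+Y<1.2\,\psi_1$, because $h_1\ge3$ and $\psi_1>2.4$. Using $Y\le s/2$ and $Y<0.43$, we conclude that
\[
\psi_1\frac{v'}v\ge s(h_1-2Y)-Y(h_1+1.2)\ge\frac s2\,(h_1-4Y-1.2)\ge0.04\,s .
\]
\hfill$\Box$\\

{\bf Proof of Theorem~\ref{key}.} Lemmas~\ref{poly}, \ref{critical}, \ref{posin} and~\ref{posout}, together with the choice of $v$, give $\J\ge W+c\,|u-U|^2$ almost everywhere. With \eqref{intJ}, this proves (i).

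To prove (ii), take $\Omega=\B$ and $u=U$. Then $T$ is symmetric, so $\J=W$. At the boundary point $e_3$ we have $U_3=0$ and $Z_{lm}\cdot\nu=s\,\delta_{lm}$ for $l,m\in\{1,2\}$. Hence equality holds in \eqref{intJ}. Its right-hand side vanishes, because the $U_i$ are eigenfunctions with eigenvalue $-s$.

Statement (iii) follows from Lemmas~\ref{Win} and~\ref{Wout}. \hfill$\Box$

\section{Isoperimetric inequalities}\label{iso}

It remains to construct admissible triples. This is the only step that uses the connectedness of $\Omega$.

\begin{lem}\label{exist}
After a suitable translation of $\Omega$, there exists an admissible triple.
\end{lem}

{\bf Proof.} Put
\[
\rho(r)=\exp\int_0^rk\,dr',\qquad\Phi(r)=\int_0^r\rho h\,dr' .
\]
The function $\rho(|x|)$ is locally of class $C^{1,1}$. The function $\Phi(|x|)$ is of class $C^1$ and tends to infinity with $|x|$. Hence $x_0\mapsto\int_\Omega\Phi(|x-x_0|)\,dx$ has a minimum point, which we take as the origin. Then $\int_\Omega\rho h\,\hx_i\,dx=0$ for $i=1,2,3$. Since $\Omega$ is connected, the Neumann problems
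\[
\left\{
\begin{array}{ll}
\di(\rho^2\gr\varphi_i)=-\rho h\,\hx_i,&\ \ {\rm in}\ \Omega,\\
\nu\cdot\gr\varphi_i=0,&\ \ {\rm on}\ \Gamma,
\end{array}
\right.
\]
are solvable. The solutions belong to $H^2(\Omega)$, because $\Omega$ is of class $C^{1,1}$ and $\rho$ is Lipschitz, see \cite[Chapter~2]{Grisvard}. The fields $u_i=\rho\gr\varphi_i$ belong to $\XT(\Omega)$. They satisfy \eqref{adm}, since $\gr\rho=k\rho\,\hx$. \hfill$\Box$

\begin{thm}\label{main}
Let $\Omega$ be a bounded, connected open set in $\R^3$ of class $C^{1,1}$, and let $|\B_R|=|\Omega|$. Assume either that $\alpha=0$ and $1\le\theta\le4/3$, or that $\theta=1$ and $0<\alpha R^2<\alpha_*$. Then $s_1(\B_R)>0$ and
\begin{equation}\label{mainineq}
s_1(\Omega)\le s_1(\B_R)\left(1-c\,\mathcal A(\Omega)^2\right),
\end{equation}
where $c>0$ depends only on $\theta$ and $\alpha R^2$. In particular, $s_1(\Omega)\le s_1(\B_R)$, with equality if and only if $\Omega$ is a ball.
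\end{thm}

{\bf Proof.} We may assume that $R=1$, so that $s_1(\B)=s$ by Theorem~\ref{firstball}. Since $\mathcal A(\Omega)\le2$, we may also assume that $s_1(\Omega)\ge s/2$. We translate $\Omega$ and take an admissible triple $u$ as in Lemma~\ref{exist}. Let $\mathcal D$ denote the right-hand side of the inequality in Theorem~\ref{key}(i). Below, the constants $c$ and $C$ may change from line to line.

The sets $\Omega\setminus\B$ and $\B\setminus\Omega$ have the same measure. By Theorem~\ref{key}(ii) and (iii),
\begin{equation}\label{D}
\begin{split}
\mathcal D\ge\int_\Omega W\,dx&=\int_{\Omega\setminus\B}(W-W(1))\,dx+\int_{\B\setminus\Omega}(W(1)-W)\,dx\\
&\ge c\int_{\Omega\triangle\B}\big||x|-1\big|\,dx\ge c\,|\Omega\triangle\B|^2\ge c\,\mathcal A(\Omega)^2 .
\end{split}
\end{equation}
In the second line we used that the shell $\{||x|-1|<\delta\}$ has measure at most $C\delta$ for $\delta\le1$.

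The triple $u$ is not zero, since $h\not\equiv0$. As $s_1(\Omega)>0$ and $\Q$ is positive definite on $(H^1_0(\Omega))^3$, we have $\Q(u)>0$. By \eqref{adm}, the boundedness of $k$, and Theorem~\ref{key}(iii),
\[
\Q(u)\le C\int_\Omega(|u|^2+h^2)\,dx\le C\int_\Omega\left(|u-U|^2+|U|^2+h^2\right)dx\le C(1+\mathcal D).
\]
On the other hand, Theorem~\ref{key}(i) and \eqref{rayleigh} give
\[
\mathcal D\le s\int_\Gamma|u|^2d\sigma-\Q(u)\le\Big(\frac s{s_1(\Omega)}-1\Big)\Q(u).
\]
Therefore
\[
s-s_1(\Omega)\ge\frac s2\,\frac{\mathcal D}{C(1+\mathcal D)},
\]
and \eqref{mainineq} follows from \eqref{D}. Finally, an open set of class $C^{1,1}$ with $\mathcal A(\Omega)=0$ is a ball. \hfill$\Box$\\

At the resonant frequency the inequality reduces to the Szeg\H{o}--Weinberger inequality. Thus the family in Theorem~\ref{main} joins that inequality to the static case.

\begin{thm}\label{endpoint}
Let $\theta=1$ and $\alpha R^2=\alpha_*$. Then $s_1(\B_R)=0$, and $s_1(\Omega)<0$ if $\Omega$ is not a ball.
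\end{thm}

{\bf Proof.} Let $\varphi\in H^2(\Omega)$ be a Neumann eigenfunction for the first positive Neumann eigenvalue $\lambda^{\scriptscriptstyle\mathcal N}(\Omega)$. Then $\gr\varphi\in\XT(\Omega)$ and
\begin{equation}\label{neumann}
\Q(\gr\varphi)=\left(\lambda^{\scriptscriptstyle\mathcal N}(\Omega)-\alpha\right)\int_\Omega|\gr\varphi|^2dx .
\end{equation}
By \cite{Weinberger}, $\lambda^{\scriptscriptstyle\mathcal N}(\Omega)<\alpha_*/R^2$ unless $\Omega$ is a ball, and then $s_1(\Omega)<0$ by \eqref{rayleigh}. On the ball, $\Q\ge0$ by Theorem~\ref{firstball} and a passage to the limit in $\alpha$. There \eqref{neumann} vanishes and $\gr\varphi$ has non-zero trace, so $s_1(\B_R)=0$. \hfill$\Box$

\begin{corol}\label{calderon}
Under the assumptions of Theorem~\ref{main}, suppose that all eigenvalues of \eqref{stek} on $\Omega$ are negative. For $\alpha=0$ this just means that zero is not an eigenvalue. Then the norm of the interior Calder\'on operator on $TL^2(\Gamma)$ satisfies
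\[
\|\mathcal C_\Omega\|\ge\|\mathcal C_{\B_R}\|,
\]
with equality only for balls. For $\alpha=0$ the right-hand side equals $(2+\theta)R/(5\theta)$.
\end{corol}

{\bf Proof.} The map $u\mapsto\nu\times u$ is an isometry of $TL^2(\Gamma)$. Hence $\|\mathcal C_\Omega\|=1/s_1(\Omega)$ by Theorem~\ref{known}, and Theorem~\ref{main} applies. \hfill$\Box$

\begin{rem}
Connectedness cannot be dropped. If $\alpha=0$ and $\Omega$ is a union of $n$ separated equal balls, then $s_1(\Omega)=n^{1/3}s_1(\B_R)$.
\end{rem}

\section{Appendix: larger values of $\alpha$ and $\theta$}\label{app}

We first show that the range of frequencies in Theorems~\ref{main} and~\ref{endpoint} cannot be enlarged upwards. The upper bound $\pi^2$ below is the limit of validity of Theorem~\ref{known} on the ball.

\begin{thm}\label{highalpha}
Let $\theta=1$ and $\alpha_*<\alpha R^2<\pi^2$. Then there is an ellipsoid $\Omega$ with $|\Omega|=|\B_R|$ and $s_1(\Omega)>s_1(\B_R)$.
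\end{thm}

{\bf Proof.} By \eqref{neumann} we have $s_1(\B_R)<0$. Let $\Omega$ be an ellipsoid of the same volume, contained in a horizontal slab of width $\delta$. Integration along vertical chords gives
\[
\int_\Omega|u|^2dx\le2\delta\int_\Gamma|u|^2d\sigma+2\delta^2\int_\Omega|\nabla u|^2dx .
\]
If $2\alpha\delta^2\le1$, this inequality, \eqref{gaffney} and convexity imply $s_1(\Omega)\ge-2\alpha\delta$. It suffices to take $\delta$ small. \hfill$\Box$\\

Some upper bound on the penalty parameter is also necessary.

\begin{thm}\label{hightheta}
Let $\alpha=0$. There is a convex set $\Omega$ of class $C^{1,1}$ such that $s_1(\Omega)>s_1(\B_R)$ for all sufficiently large $\theta$, where $|\B_R|=|\Omega|$.
\end{thm}

{\bf Proof.} The trial field $e_3\times x$ shows that $s_1(\B_R)\le2/R$ for every $\theta$. Let $\Omega$ be the set of points at distance less than $1$ from a segment of the $x_3$-axis. We take the segment so long that $R>32$.

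Let $u\in\XT(\Omega)$ be divergence free, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The component $u^3$ has mean zero on each horizontal section of $\Omega$. These sections are discs of radius at most $1$, so $\|u^3\|\le\|\nabla u\|$. An integration by parts gives
\[
\|u^1\|^2+\|u^2\|^2=-\sum_{l=1,2}\int_\Omega x_l\,u\cdot\gr u^l\,dx\le\|u\|\,\|\nabla u\| .
\]
Hence $\|u\|\le2\|\nabla u\|$. Let $Z(x)$ be the vector from the nearest point of the segment to $x$. Then $|Z|\le1$ and $\di Z\le3$ in $\Omega$, and $Z=\nu$ on $\Gamma$. The Divergence Theorem for $|u|^2Z$ and \eqref{gaffney} yield
\begin{equation}\label{capsule}
\int_\Gamma|u|^2d\sigma\le3\|u\|^2+2\|u\|\,\|\nabla u\|\le16\,\|\cu u\|^2 .
\end{equation}

Suppose that $s_1(\Omega)\le2/R$ along a sequence $\theta\to\infty$. The first eigenfunctions, normalized in $TL^2(\Gamma)$, are bounded in $H^1$ by \eqref{gaffney}. A subsequence converges weakly to a divergence-free field $u\in\XT(\Omega)$ with $\|\cu u\|^2\le2/R<1/16$. By the compactness of the trace operator, $\int_\Gamma|u|^2d\sigma=1$. This contradicts \eqref{capsule}. \hfill$\Box$

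\end{document}
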